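\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Projectively simple rings]{A short proof of the structure theorem
for projectively simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Reichstein, Rogalski and Zhang, a strongly noetherian
projectively simple algebra with generators in degree $1$ and at least one
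point module has finite codimension in the twisted homogeneous coordinate
ring of a wild automorphism. We give a short direct proof, valid in every
characteristic. It does not use generic flatness, the Hilbert scheme theorem
of Artin and Zhang, or the canonical map theorem of Rogalski and Zhang.
The variety is found by base change to a principal ideal domain, and the two
rings are compared by Serre's finiteness argument and a dimension count.
\end{abstract}

\subjclass[2020]{16S38, 16W50, 14A22}
\keywords{Projectively simple ring, strongly noetherian algebra, point module,
twisted homogeneous coordinate ring, wild automorphism}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix an algebraically closed field $k$. A locally finite $\mb N$-graded
$k$-algebra $A$ is \emph{projectively simple} if it is infinite dimensional
but its quotient by any nonzero graded ideal is finite dimensional. This paper
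concerns the question of when such an algebra comes from geometry.

The geometric examples are built from a projective scheme $X$, an automorphism
$\sigma$ and a line bundle $\mc L$. Put $\mc L_0=\mc O_X$ and
$\mc L_n=\mc L\otimes\sigma^*\mc L\otimes\dots\otimes(\sigma^{n-1})^*\mc L$.
The \emph{twisted homogeneous coordinate ring} of \cite{ATV,AV} is
\[
B(X,\mc L,\sigma)=\bigoplus_{n\ge0}\HB^0(X,\mc L_n),\qquad
bb'=b\otimes(\sigma^n)^*b'\quad\text{if }\deg b=n.
\]
One calls $\mc L$ \emph{$\sigma$-ample} if, for each coherent sheaf $\mc F$,
the higher cohomology of $\mc F\otimes\mc L_n$ vanishes for $n\gg0$. One calls
$\sigma$ \emph{wild} if the only closed subsets $Y$ with $\sigma(Y)=Y$ are
$\emptyset$ and $X$.

Recall that $A$ is \emph{strongly noetherian} if $A\otimes_kR$ is left and
right noetherian whenever $R$ is a commutative noetherian $k$-algebra.
An algebra \emph{generated in degree $1$} is one generated over $k$ by $A_1$,
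so that $A_0=k$. A \emph{point module} is a graded right module $M=M_0A$ with
$\dim_kM_n=1$ for all $n\ge0$. As in \cite{RRZ}, varieties are reduced but may
be reducible. We will prove the following result of Reichstein, Rogalski and
Zhang \cite[Theorem 0.4]{RRZ}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Assume that $A$ is projectively simple, strongly noetherian and generated in
degree $1$, and that a point module for $A$ exists. Then one can find a smooth
projective variety $X$, a wild automorphism $\sigma$ of $X$ and a
$\sigma$-ample line bundle $\mc L$ such that $A$ is isomorphic to a graded
subalgebra of finite codimension in $B=B(X,\mc L,\sigma)$. The ring $B$ is
projectively simple as well.
\end{theorem}

The only earlier proof that we know is the one in \cite{RRZ}, where the
theorem is deduced from a chain of other results. The generic flatness theorem
of Artin, Small and Zhang \cite{ASZ} underlies the Hilbert scheme theorem of
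Artin and Zhang \cite{AZ}, which provides a projective scheme of point
modules. The shift is an automorphism of this scheme by
\cite[Proposition 10.2]{KRS}. Rogalski and Zhang \cite{RZ} then obtain
$\sigma$-ampleness from a comparison theorem for growth in skew Laurent rings,
a finite generation theorem proved with Castelnuovo--Mumford regularity, and
Keeler's results \cite{Ke}. A further argument in \cite{RZ} shows that the
canonical map to the twisted ring is onto in large degree.

We use none of these results. They are replaced by two direct arguments.
The first recovers the part of \cite{AZ} and \cite{KRS} that is needed.

\begin{proposition}[Proposition~\ref{prop:stable}]\label{prop:intro1}
If $A$ is strongly noetherian and generated in degree $1$, then both natural
maps $\Gamma_{n+1}\to\Gamma_n$ between its truncated point schemes are
isomorphisms for $n\gg0$.
\end{proposition}

Testing the strong noetherian property on a ring built from a critically dense
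sequence of points is an idea of \cite{ASZ}, where that ring is an infinite
affine blowup. We take a Kronecker function ring instead. It is a principal
ideal domain for elementary reasons, and the generic point module extends over
it by an explicit formula, so no flatness theorem is required.

The second argument takes the place of \cite{RZ}.

\begin{proposition}[Propositions~\ref{prop:ample} and~\ref{prop:conductor}]
\label{prop:intro2}
Let $X$ be a nonempty projective variety, and let
$A\subset B=B(X,\mc L,\sigma)$ be a noetherian graded subalgebra generated in
degree $1$. Suppose that $A_1$ generates $\mc L$ and that $A_d$ embeds $X$ in
projective space for $d\gg0$. Then $\mc L$ is $\sigma$-ample. If $A$ is
projectively simple, then $\dim_kB/A<\infty$.
\end{proposition}

The point here is that Serre's proof of the finiteness of cohomology works
with coefficients in $A$. It shows that $B$ is a finite $A$-module on both
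sides \emph{before} anything is known about $\sigma$-ampleness. Applied to
curves, it also bounds the action of $\sigma$ on divisor classes. The
principle that slow growth of $A$ forces $\sigma$-ampleness is taken from
\cite{RZ}, and the passage from eigenvalues to vanishing is a form of Keeler's
criterion \cite[Theorem 1.3]{Ke}, for which we include a proof.

Apart from basic algebraic geometry, we rely on three general facts, stated in
\S\ref{sec:twisted}: the subexponential growth of noetherian graded algebras,
Kleiman's criterion, and Fujita's vanishing theorem.

\section{Truncated point schemes}\label{sec:points}

In this section $A=T(V)/I$ is a strongly noetherian algebra generated by
$V=A_1$. Our aim is Proposition~\ref{prop:intro1}. We first recall the
construction of \cite[\S3]{ATV}.

Let $\mb P$ be the projective space of one-dimensional quotients of $V$. Let
$\Gamma_n\subset\mb P^{\times n}$ be the zero scheme of
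$I_n\subset V^{\otimes n}=\HB^0(\mc O(1,\dots,1))$. Since $I$ is an ideal,
omitting the last or the first coordinate defines morphisms
\[
p_n,\ q_n\colon\Gamma_{n+1}\longrightarrow\Gamma_n .
\]

Let $R$ be a commutative $k$-algebra. A \emph{word} of length $n\le\infty$
over $R$ is a sequence $x=(x_1,x_2,\dots)$ of $n$ surjective $R$-linear maps
$V\otimes R\to R$ such that $x_1\otimes\dots\otimes x_m$ kills $I_m$ for all
finite $m\le n$. Write $x|_m$ for its first $m$ letters. These induce a
surjection $A_m\otimes R\to R$, whose kernel we denote by $J_m(x)$. Clearly
$J_m(x)V\subset J_{m+1}(x)$ for $m<n$. Over a field $\kappa$, words of finite
length $n$, taken up to rescaling of the letters, are the $\kappa$-points of
$\Gamma_n$. A point module with homogeneous basis $e_0,e_1,\dots$ gives an
infinite word over $k$ by the rule $e_{j-1}v=x_j(v)e_j$.

Let $x$ be a word of length $n$ over a field $\kappa$. The scheme-theoretic
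fiber of $p_n$ over $x$ is cut out in $\mb P_\kappa$ by the linear forms
$(x_1\otimes\dots\otimes x_n\otimes1)(I_{n+1})$. It is therefore the
projective space of one-dimensional quotients of
\[
E(x)=(A_{n+1}\otimes\kappa)/J_n(x)V .
\]

\begin{definition}
The word $x$ is \emph{rigid} if $\dim_\kappa E(x)\le1$, that is, if this fiber
is empty or equal to $\Spec\kappa$.
\end{definition}

Rigidity is unaffected by field extensions. The next lemma is the only place
where the strong noetherian hypothesis enters.

\begin{lemma}\label{lem:rigid}
Let $x$ be an infinite word over a noetherian ring $R$. There is an integer
$e$ such that, for every homomorphism $R\to\kappa$ to a field, the induced word
$x_\kappa$ has $x_\kappa|_n$ rigid for all $n\ge e$.
\end{lemma}

\begin{proof}
The right ideal $\bigoplus_nJ_n(x)$ of $A\otimes R$ is finitely generated, so
there is an $e$ with $J_{n+1}(x)=J_n(x)V$ for $n\ge e$. The surjections
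$A_n\otimes R\to R$ split, so their kernels commute with base change. Hence
$J_n(x_\kappa)V=J_{n+1}(x_\kappa)$ for $n\ge e$, and this space has
codimension $1$.
\end{proof}

We will apply this to a Kronecker function ring. The construction is classical
(see \cite[\S32]{Gi}), and we prove the little that we need.

\begin{lemma}\label{lem:pid}
Let $K$ be an extension field of $k$. Let $v_i\colon K^\times\to\mb Z$ be a
family of valuations, trivial on $k$ and possibly on $K$, such that each
$f\in K^\times$ has $v_i(f)=0$ for all but finitely many $i$. Extend $v_i$ to a
valuation of $K(t)$ by $v_i(\sum a_jt^j)=\min_jv_i(a_j)$, and set
\[
C=\{f\in K(t)\mid v_i(f)\ge0\text{ for all }i\}.
\]
\begin{enumerate}
\item[(a)] $C$ is a principal ideal domain.
\item[(b)] Every word over $K$ becomes a word over $C$ once its letters are
rescaled by suitable elements of $K(t)^\times$.
\end{enumerate}
\end{lemma}

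\begin{proof}
(a) For nonzero $f\in C$, the sum $\sum_iv_i(f)$ is a nonnegative integer.
Given a nonzero ideal $\mf a$, choose $0\ne f\in\mf a$ minimizing this sum,
and let $0\ne g\in\mf a$. Write $f$ and $g$ over a common denominator in
$K[t]$, and let $N$ exceed the degree of the numerator of $f$. Then
$h=f+t^Ng$ is a nonzero element of $\mf a$, and
$v_i(h)=\min(v_i(f),v_i(g))$ for every $i$. By minimality $v_i(g)\ge v_i(f)$
for every $i$, so $g\in fC$.

(b) Suppose a letter has coordinates $a_0,\dots,a_r\in K$ with respect to a
basis of $V$. Divide it by $g=\sum a_jt^j$. The new coordinates $a_j/g$ lie in
$C$, and they generate the unit ideal because $\sum t^j(a_j/g)=1$. Rescaling
does not affect the vanishing of the $I_m$.
\end{proof}

\begin{proposition}\label{prop:stable}
The morphisms $p_n$ and $q_n$ are isomorphisms for $n\gg0$.
\end{proposition}

\begin{proof}
Passing to the opposite algebra reverses words, so we need only treat $p_n$.
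It suffices to show that all sufficiently long finite words over $k$ are
rigid. Indeed, $p_n$ is then proper with fibers of length at most $1$ over
closed points. So it is finite, and it is a closed immersion by Nakayama's
lemma. A descending chain of closed subschemes of a noetherian scheme is
eventually constant, and the result follows.

Suppose instead that there are nonrigid finite words $y_1,y_2,\dots$ over $k$,
with $y_i$ of length at least $i$.

\smallskip
\emph{Step 1: a subsequence.} Put $S_0=\mb N$. Inductively choose an infinite
set $S_n\subset S_{n-1}\cap[n,\infty)$ for which the closure
$Y_n\subset\Gamma_n$ of $\{y_i|_n : i\in S_n\}$ is minimal, and give $Y_n$ the
reduced structure. Every infinite subset of $S_n$ then yields a dense subset
of $Y_n$. Hence $Y_n$ is irreducible and $p_n\colon Y_{n+1}\to Y_n$ is
dominant. Choose $i_1<i_2<\cdots$ with $i_n\in S_n$, and rename $y_{i_n}$ as
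$y_n$. Now $y_i|_n\in Y_n$ for $i\ge n$, and
\begin{equation}\label{eq:dense}
\text{each nonempty open subset of $Y_n$ contains $y_i|_n$ for $i\gg0$.}
\end{equation}

\smallskip
\emph{Step 2: valuations.} The generic points of the $Y_n$ define an infinite
word $\eta$ over the field $K=\bigcup_nk(Y_n)$. By Lemma~\ref{lem:rigid} there
is a $d$ such that $\eta|_n$ is rigid for $n\ge d$. For these $n$, the fiber
of $p_n$ over the generic point of $Y_n$ is $\Spec k(Y_n)$, so
$k(Y_{n+1})=k(Y_n)$. Thus $K=k(Y_n)$ for all $n\ge d$. (This step is familiar;
compare \cite[Corollary 2.7]{RS}.)

For each $i\ge d$, choose a valuation $v_i\colon K^\times\to\mb Z$ whose center
on $Y_i$ is the point $y_i|_i$. One may take the order of vanishing along a
component of the exceptional divisor on the normalized blowup of that point,
or the trivial valuation if $Y_i$ is a point. The center of $v_i$ on $Y_d$ is
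$y_i|_d$. Any $f\in K^\times$ is a unit on some nonempty open subset of $Y_d$,
so \eqref{eq:dense} gives $v_i(f)=0$ for $i\gg0$.

\smallskip
\emph{Step 3: specialization.} By Lemma~\ref{lem:pid}, we may rescale $\eta$
to an infinite word $x$ over a principal ideal domain $C$. Choose $e\ge d$ as
in Lemma~\ref{lem:rigid} for $x$. Let $\kappa$ be the residue field of $v_e$
on $K(t)$, and let $z=x_\kappa$. Then $z|_n$ is rigid for all $n\ge e$.
Moreover $z|_e=y_e|_e$ in $\Gamma_e(\kappa)$, because $y_e|_e$ is the center
of $v_e$ on $Y_e$. A rigid word has at most one extension by one letter. By
induction, $z|_n=y_e|_n$ for every $n$ from $e$ up to the length of $y_e$.
So $y_e$ is rigid, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:shift}
There exist a projective scheme $\Gamma$, an automorphism $\sigma$ of $\Gamma$
and a morphism $\pi\colon\Gamma\to\mb P$ such that
$(\pi,\pi\sigma,\dots,\pi\sigma^{n-1})$ maps $\Gamma$ into $\Gamma_n$ for all
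$n\ge1$, and is an isomorphism onto $\Gamma_n$ for $n\gg0$.
\end{corollary}

\begin{proof}
Use the $p_n$ to identify all the $\Gamma_n$ with $n\gg0$ with a single scheme
$\Gamma$. Since $p_nq_{n+1}=q_np_{n+1}$, the $q_n$ all become the same
automorphism $\sigma$. If $\pi$ is the first coordinate, then the $j$th
coordinate is $\pi\sigma^{j-1}$. The assertion for small $n$ follows by
projecting.
\end{proof}

\section{Noetherian subrings of twisted rings}\label{sec:twisted}

We now turn to Proposition~\ref{prop:intro2}. Throughout this section $X$ is a
nonempty projective variety and $A\subset B=B(X,\mc L,\sigma)$ is a noetherian
graded subalgebra generated in degree $1$. We assume that $A_1$ generates
$\mc L$, so that $A_n$ generates $\mc L_n$ for every $n$. We also assume that
the linear system $A_d$ defines a closed embedding of $X$ for all $d\gg0$.

Here are the three facts that we quote. They hold in all characteristics.
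Call a real sequence $(c_n)$ \emph{subexponential} if
$\limsup|c_n|^{1/n}\le1$.

\begin{enumerate}
\item[(G)] (Stephenson and Zhang \cite[Theorem 0.1]{SZ}.) For a locally finite
$\mb N$-graded right noetherian algebra $A$, the sequence $\dim_kA_{\le n}$ is
subexponential. Hence so is $\dim_kM_n$ for every finitely generated graded
$A$-module $M$.
\item[(K)] (Kleiman \cite[Chapter IV]{Kl}.) The group $\Num(X)$ of line bundles
modulo numerical equivalence is free of finite rank. Let $\overline{NE}$ be the
closed cone generated by curves in the dual of $\Num(X)\otimes\mb R$. An ample
$\mc H$ is positive on $\overline{NE}\setminus\{0\}$; consequently
$\{\gamma\in\overline{NE}:\mc H\cdot\gamma=1\}$ is compact.
\item[(F)] (Fujita \cite[Theorem 1]{Fu}.) Given $\mc H$ ample and $\mc F$
coherent, there is an $m$ such that
$\HB^q(X,\mc F\otimes\mc H^{\otimes m}\otimes\mc N)=0$ for all $q>0$ and all
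nef line bundles $\mc N$.
\end{enumerate}

Our first lemma follows the proof of Serre's theorem
\cite[Theorem III.5.2]{Ha}.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item[(a)] For every coherent sheaf $\mc F$ and every $q\ge0$, the right
$A$-module $\bigoplus_{n\ge0}\HB^q(X,\mc F\otimes\mc L_n)$ is finitely
generated.
\item[(b)] $B$ is a finitely generated $A$-module on each side.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a finite affine open cover of $X$. Consider quasi-coherent graded right
$\mc O_X\otimes_kA$-modules $\mc M=\bigoplus_{n\ge0}\mc M_n$. Call $\mc M$
\emph{finite} if $\mc M(U)$ is finitely generated over $\mc O(U)\otimes_kA$ for
each $U$ in the cover. These rings are right noetherian by the Hilbert basis
theorem, so graded quasi-coherent submodules of finite modules are finite.

We claim that $\HB^q(X,\mc M)$ is finitely generated over $A$ when $\mc M$ is
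finite. Each $\mc M_n$ is coherent, and for large $r$ multiplication gives an
exact sequence of finite modules
\[
0\longrightarrow\mc K\longrightarrow
\bigoplus_{n\le r}\mc M_n\otimes_kA\longrightarrow\mc M\longrightarrow0 .
\]
This yields an exact sequence of $A$-modules
\[
\bigoplus_{n\le r}\HB^q(X,\mc M_n)\otimes_kA\longrightarrow\HB^q(X,\mc M)
\longrightarrow\HB^{q+1}(X,\mc K),
\]
whose first term is finitely generated. The claim follows by descending
induction on $q$, since cohomology vanishes for $q>\dim X$.

Now take $\mc M=\bigoplus_n\mc F\otimes\mc L_n$, with $a\in A$ acting on the
$n$th summand by tensoring with $(\sigma^n)^*a$. This module is generated by
$\mc M_0=\mc F$, so it is finite.

(b) For the right side, take $\mc F=\mc O_X$ and $q=0$. The maps
$b\mapsto(\sigma^{1-n})^*b$ on $B_n$ form an anti-isomorphism
$B\to B(X,\mc L,\sigma^{-1})$ which is the identity in degree $1$. Applying (a)
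to the image of $A$ gives the left side.
\end{proof}

\begin{proposition}\label{prop:ample}
The line bundle $\mc L$ is $\sigma$-ample.
\end{proposition}

\begin{proof}
Fix $d$ such that $\mc H=\mc L_d$ is very ample. All $(\sigma^j)^*\mc L$ are
globally generated, hence nef. For an integral curve $Z\subset X$,
Riemann--Roch gives
\[
0\le(\sigma^n)^*\mc H\cdot Z\le\mc L_{n+d}\cdot Z
\le\dim_k\HB^0(Z,\mc L_{n+d}|_Z)-\chi(\mc O_Z).
\]
The right side is subexponential, by (G) and Lemma~\ref{lem:finite}(a) with
$\mc F=\mc O_Z$. For any $D\in\Num(X)$, both classes $m\mc H\pm D$ are nef when
$m$ is large, so $(\sigma^n)^*D\cdot Z$ is subexponential too. Curves span the
dual of $\Num(X)\otimes\mb R$. Hence the eigenvalues of $\sigma^*$ have absolute
value at most $1$. As $\sigma^*$ is an automorphism of a lattice, their product
is $\pm1$, so they all have absolute value $1$.

Let $\Sigma=\{\gamma\in\overline{NE}:\mc H\cdot\gamma=1\}$, which is compact by
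(K). For $\gamma\in\Sigma$ the sequence $\mc L_n\cdot\gamma$ is nondecreasing.
If it were bounded, then
\[
\mc H\cdot\sigma_*^n\gamma=\mc L_{n+d}\cdot\gamma-\mc L_n\cdot\gamma
\longrightarrow0 .
\]
Since $\Sigma$ is bounded, this would give $\sigma_*^n\gamma\to0$, which is
impossible without an eigenvalue of absolute value less than $1$. So for each
$m$, the open sets $\{\gamma\in\Sigma:\mc L_n\cdot\gamma>m\}$ increase with $n$
and cover $\Sigma$. By compactness, $\mc L_n\otimes\mc H^{\otimes-m}$ is nef
for $n\gg0$. Now apply (F).
\end{proof}

It remains to compare $A$ with $B$. We use a count of F{\o}lner type, like the
one that gives the Ore condition in domains of subexponential growth. It
applies equally well when $X$ is reducible.

\begin{proposition}\label{prop:conductor}
\begin{enumerate}
\item[(a)] There exist an integer $d$ and a nonzero homogeneous $a\in A$ with
$B_{\ge d}\,a\subset A$.
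\item[(b)] If $A$ is projectively simple, then $\dim_kB/A<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:finite}(b), we can choose $d\ge1$ such that
$B_{\ge d}=AB_d$ and $A_d$ embeds $X$. It is enough to find $a$ with
$B_da\subset A$. Since $k$ is infinite, some $s\in A_d$ vanishes identically on
no component of $X$. The set where $s\ne0$ is dense and affine, with coordinate
ring $k[A_d/s]$. So the ring $K$ of rational functions on $X$ is the total ring
of fractions of $k[A_d/s]$.

For $m\ge0$, regard $U_m=(\sigma^d)^*A_m$ as a subspace of the $K$-module of
rational sections of $(\sigma^d)^*\mc L_m$. For $f\in K$, set
\[
\delta_m(f)=\dim_k\,(U_m+fU_m)/U_m .
\]
This vanishes on scalars. Directly from the definition,
\[
\delta_m(f+g)\le\delta_m(f)+\delta_m(g),\qquad
\delta_m(fg)\le\delta_m(f)+\delta_m(g),
\]
and $\delta_m(f^{-1})=\delta_m(f)$ if $f$ is a unit. If $b\in A_d$, then
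tensoring with $s$ maps $U_m+(b/s)U_m$ isomorphically onto
$sA_m+bA_m\subset A_{m+d}$. Therefore
\[
\delta_m(b/s)\le\varepsilon_m:=\dim_kA_{m+d}-\dim_kA_m .
\]
It follows that each $f\in K$ satisfies $\delta_m(f)\le c(f)\varepsilon_m$ for
some constant $c(f)>0$ independent of $m$.

Let $b_1,\dots,b_r$ be a basis of $B_d$, and put $f_j=b_j/s$ and
$c=\sum_jc(f_j)$. There is an $m$ with $c\,\varepsilon_m<\dim_kA_m$, for
otherwise $\dim_kA_{m+d}\ge(1+1/c)\dim_kA_m$ for all $m$, contrary to (G). For
this $m$, the linear map
\[
U_m\longrightarrow\bigoplus_{j=1}^r(U_m+f_jU_m)/U_m,\qquad u\mapsto(f_ju)_j,
\]
has a nonzero element $u=(\sigma^d)^*a$ in its kernel, with $a\in A_m$. Then
$b_ja=s\otimes f_ju\in sA_m\subset A$ for every $j$, as required.

(b) The right $A$-module $B_{\ge d}/A_{\ge d}$ is finitely generated by
Lemma~\ref{lem:finite}(b). Its annihilator is a graded two-sided ideal of $A$
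containing $a$, and so has finite codimension. Thus $B_{\ge d}/A_{\ge d}$ is
finite dimensional, and hence so is $B/A$.
\end{proof}

\section{The structure theorem}\label{sec:main}

We can now assemble the proof of Theorem~\ref{thm:intro}, whose statement we
repeat.

\begin{theorem}\label{thm:main}
Assume that $A$ is projectively simple, strongly noetherian and generated in
degree $1$, and that a point module for $A$ exists. Then one can find a smooth
projective variety $X$, a wild automorphism $\sigma$ of $X$ and a
$\sigma$-ample line bundle $\mc L$ such that $A$ is isomorphic to a graded
subalgebra of finite codimension in $B=B(X,\mc L,\sigma)$. The ring $B$ is
projectively simple as well.
\end{theorem}

\begin{proof}
Write $A=T(V)/I$, and take $\Gamma$, $\sigma$ and $\pi$ from
Corollary~\ref{cor:shift}. The point module gives a point of every $\Gamma_n$,
so $\Gamma\ne\emptyset$. Let $X$ be a minimal nonempty closed subset of
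$\Gamma$ with $\sigma(X)=X$, with its reduced structure. By this choice,
$\sigma$ is wild on $X$. The singular locus of $X$ is a proper closed subset
which $\sigma$ maps onto itself, so $X$ is smooth.

Put $\mc L=\pi^*\mc O(1)|_X$. The map $V\to\HB^0(X,\mc L)$ extends to a
homomorphism $T(V)\to B$. In degree $n$ this is the pullback of sections of
$\mc O(1,\dots,1)$ along
\[
(\pi,\pi\sigma,\dots,\pi\sigma^{n-1})\colon X\longrightarrow
\Gamma_n\subset\mb P^{\times n}.
\]
It therefore kills $I$ and induces a graded homomorphism
$\varphi\colon A\to B$. Each $\varphi(A_n)$ generates $\mc L_n$, and in
particular is nonzero. So $\ker\varphi$ has infinite codimension, and
projective simplicity makes $\varphi$ injective. We identify $A$ with its
image.

For $n\gg0$ the displayed morphism is a closed embedding. Composing it with the
Segre embedding shows that $A_n$ embeds $X$. Thus the hypotheses of
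\S\ref{sec:twisted} hold. Proposition~\ref{prop:ample} shows that $\mc L$ is
$\sigma$-ample, and Proposition~\ref{prop:conductor}(b) shows that
$\dim_kB/A<\infty$.

Finally, $B$ is infinite dimensional because it contains $A$. Let $\mf b$ be a
graded ideal of $B$ containing a homogeneous element $b\ne0$. Since $A_n$
generates $\mc L_n$, we have $bA_n\ne0$ for all $n$, and $bA_n\subset A$ for
$n\gg0$. Hence $\mf b\cap A$ is a nonzero graded ideal of $A$. It has finite
codimension in $A$, and so $\mf b$ has finite codimension in $B$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rigid} was applied only to a field and to the ring $C$.
So in Theorem~\ref{thm:main} it is enough to assume that $A\otimes_kR$ is
noetherian for every principal ideal domain $R$ containing $k$.
\end{remark}

\begin{remark}
The main theorem of \cite{RZ} gives surjectivity in large degree for algebras
that need not be projectively simple, with the whole point scheme in place of
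$X$. We have not reproved that more general statement. Projective simplicity is
what allows us to pass to a minimal invariant subvariety without changing $A$,
and to finish with the single element $a$ of
Proposition~\ref{prop:conductor}(a).
\end{remark}

\end{document}
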